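# The chaotic window of three weakly interacting vortices in a confined Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the vortex tripole in a trapped Bose-Einstein condensate find chaos concentrated in an interval of angular momenta. We determine this interval, and the extent of the chaotic region, rigorously in the limit of weak coupling $c\to0$. Close encounters of the two co-rotating vortices are excluded throughout. If the energy $h$ and the angular momentum $L$ lie outside the window $0\le L\le(1-e^{2h})/2$, all Lyapunov exponents are $O(\sqrt c)$. For almost every $(h,L)$ inside it, there are orbits with exponent at least $\pi^{-1}e^{-h}\sqrt{1-2L}\,\ln3-o(1)$, although the system is integrable at $c=0$. Invariant tori confine these orbits to two explicit bands, which they fill densely in the limit. To leading order the bands cover a fraction $c\,\Pi(h,L)$ of the Poincaré section, where $\Pi$ is an elementary function.

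## I. Introduction

Point vortices are among the simplest Hamiltonian systems in which order gives way to chaos. In the unbounded plane three of them are integrable, while four in general are not [1,2]. In atomic Bose-Einstein condensates (BECs) the motion of a few vortices can be followed directly [3,4], and tripoles have been observed [5]. The trap makes each vortex precess and removes the translation invariance. Two vortices in an isotropic trap remain integrable [6], so three is the smallest number that allows chaos.

Koukouloyannis, Voyatzis and Kevrekidis [7] followed the transition to chaos of the tripole on Poincaré sections. Kyriakopoulos, Koukouloyannis, Skokos and Kevrekidis [8] then measured the fraction of chaotic orbits as a function of $h$ and $L$, using the Smaller ALignment Index (SALI). They found chaos in an interval of $L$ whose left end hardly depends on $h$ and whose right end grows as $h$ decreases. These results are numerical and concern the coupling $c=0.1$. Related analytical work treats two vortices, in an anisotropic trap [9] or in a bounded domain [10]. We know of no published theorem that locates or measures the chaotic region of the tripole.

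Our aim is to prove such a theorem for small $c$. This is the Thomas-Fermi limit, since $c$ is inversely proportional to the logarithm of the chemical potential [7]. We obtain the two ends of the interval, a lower bound for the rate of chaos inside it, and the exact leading-order shape and area of the region where that rate stays bounded away from zero.

The mechanism is as follows. Two opposite vortices on the same circle meet periodically. If they meet almost head-on, they form a tight dipole, dive to the center of the trap, and come back to the circle at an essentially arbitrary angle. The third vortex decides which meetings are head-on. These motions are analogous to Poincaré's second species orbits, whose symbolic dynamics was constructed by Bolotin and MacKay [11]; see also [12]. We build them by the topological method of stretching along paths [13,14] and confine them with Ortega's invariant curve theorem [15].

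Section II presents the model. Section III develops the analytical tools. Section IV.A describes the dynamics inside the window, and Section IV.B gives the global picture. Section V collects conclusions and open problems.

## II. The model

The vortices have charges $S_1=S_3=1$, $S_2=-1$ and positions $z_j=r_je^{i\theta_j}$ with $r_j<1$. Put $R_j=r_j^2/2$, $\Omega_j=1/(1-r_j^2)$ and $r_{jk}=|z_j-z_k|$. The equations of motion [7,8] are

$$\dot z_j=iS_j\Omega_jz_j+ic\sum_{k\ne j}\frac{S_k}{\bar z_j-\bar z_k}.\tag{1}$$

They conserve

$$H=\sum_jf(R_j)+c\ln r_{12}+cQ,\qquad L=R_1-R_2+R_3,\tag{2}$$

where $f(R)=\frac12\ln(1-2R)$ and $Q=\ln r_{23}-\ln r_{13}$. We fix $H=h$ and $L$. Exchanging vortices 1 and 3 is a symmetry, which we call the *mirror*.

Modulo rotations we use $\phi=\theta_1-\theta_2$, $\psi=\theta_3-\theta_2$, $R_1$ and $q=R_3-L=R_2-R_1$. Then

$$\dot R_1=H_\phi,\quad\dot\phi=-H_{R_1},\quad\dot q=H_\psi,\quad\dot\psi=-H_q.\tag{3}$$

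At $c=0$, vortices 1 and 2 share a circle when $q=0$. This occurs with nonzero radii exactly in the *window*

$$W=\{(h,L):\ 0<L<\tfrac12(1-e^{2h})\}.$$

The radii are then $(a,a,b)$, where $b^2=2L$ and $(1-a^2)^2(1-b^2)=e^{2h}$. The two precession frequencies and their ratio are

$$\Omega_a=e^{-h}\sqrt{1-2L},\qquad\Omega_b=\frac1{1-2L},\qquad\nu=\frac{\Omega_b}{\Omega_a}.$$

We write $\varpi=(1+\nu)/2$ and $\omega=2\pi\varpi$.

Suppose $\nu\ne1$, that is, $a\ne b$. Set $u(\psi)=\ln|be^{i\psi}-a|$ and define

$$y=\frac qc,\qquad\chi(\phi,\psi)=\frac{u(\psi)}{\Omega_b+\Omega_a}-\frac{u(\psi-\phi)}{\Omega_b-\Omega_a},\qquad x=y-\chi(\phi,\psi).\tag{4}$$

The function $\chi$ is chosen so that

$$2\Omega_a(\partial_\phi+\varpi\partial_\psi)\chi=u'(\psi)-u'(\psi-\phi).\tag{5}$$

At $\phi=0$ it equals $\kappa u(\psi)$, with $\kappa=2\Omega_a/(\Omega_a^2-\Omega_b^2)$. Thus $y=0$ is possible at $\phi=0$ only if $x$ belongs to the interval

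$$I=\{-\kappa u(\psi):\psi\in\mathbb T\},\qquad|I|=\frac{2\Omega_a}{|\Omega_a^2-\Omega_b^2|}\ln\frac{a+b}{|a-b|},\tag{6}$$

where $\mathbb T=\mathbb R/2\pi\mathbb Z$. The *band* is the set $\mathbb T^2\times I$ in the coordinates $(\phi,\psi,x)$. Its mirror image is the second band.

The particle model fails when the co-rotating vortices are too close, and Ref. [8] discards initial conditions with $r_{13}<0.1$. Accordingly we fix $\delta>0$ and call an orbit *admissible* if $r_{13}\ge\delta$ for all $t\in\mathbb R$. As in [8], opposite vortices may come arbitrarily close. On an admissible orbit $\sum f(R_j)\ge h-c\ln(4/\delta)$, so the $\Omega_j$ are bounded uniformly in small $c$.

## III. Analytical methods

Constants may depend on $h$, $L$, $\delta$ and other fixed parameters, but never on $c$. The symbols $O$ and $o$ refer to $c\to0$ and are uniform for $y$ in any fixed bounded set.

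### A. The chaos indicator and two standard tools

We measure chaos by the maximal Lyapunov exponent

$$\lambda=\limsup_{t\to\infty}\ t^{-1}\ln\sup|v(t)|.$$

The supremum is over solutions of the linearization of (1) with $|v(0)|=1$ and $dH(v)=dL(v)=0$. For two degrees of freedom the SALI of a chaotic orbit decays like $e^{-\lambda t}$ [16]. A scan of finite duration therefore corresponds to a threshold $\lambda\ge\lambda_0>0$.

The first tool is the analytic case of Ortega's theorem [15]. Let $\omega/2\pi$ be irrational and $J$ a compact interval. Consider a continuous family of one-to-one maps of $\mathbb T\times J$ into $\mathbb T\times\mathbb R$,

$$\psi_1=\psi+\omega+c\,l_1(\psi,x)+o(c),\qquad x_1=x+c\,l_2(\psi,x)+o(c),$$

analytic and with uniform remainders on a fixed complex neighborhood. Assume that $\int_0^{2\pi}\partial_xl_1\,d\psi\ne0$ on $J$, and that every simple closed curve winding around the annulus meets its image. Then for small $c$ the map has an invariant simple closed curve winding around $\mathbb T\times J$.

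The second tool concerns entropy [17,18]. The entropy of a suspension flow is the entropy of the return map divided by the mean return time (Abramov). The entropy of an ergodic measure is at most the sum of its positive exponents (Ruelle). For a three-dimensional flow without equilibria, applying this in both time directions shows that the entropy is at most $\lambda$.

### B. Encounters and flights

In Sections III.B and III.C we take $(h,L)\in W$, $a\ne b$ and $\delta<|a-b|/4$.

In this subsection we replace each $\ln r$ in $Q$ by a smooth function that equals $\ln r$ for $r\ge\delta/2$ and is constant near $0$. The *regularized system* is Hamiltonian, conserves $L$, and has bounded $\Omega_j$. It coincides with (1) when $r_{13},r_{23}\ge\delta/2$.

Put

$$Z=\tfrac12(z_1+z_2),\qquad\zeta=z_1-z_2,\qquad w=\bar Z\zeta=-q+im,$$

so that $m=r_1r_2\sin\phi$. The *encounter region* $\mathcal E$ consists of the points of the level with $|m|\le\sqrt c$, $|\zeta|\le a/2$ and $y$ bounded. Its faces $m=\pm\sqrt c$ are denoted $\Sigma^\pm$, and superscripts $\pm$ indicate values there.

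**Lemma 1 (encounter).** *A solution through a point of $\mathcal E$ enters through $\Sigma^-$ and leaves through $\Sigma^+$, transversally, within a time $O(\sqrt c)$. Meanwhile $r_{12}=O(\sqrt c)$ and $y$ changes by $O(c)$. On $\Sigma^\pm$ we have $r_1,r_2=a+o(1)$ and $\phi=\pm(1+o(1))\sqrt c/a^2$. Moreover:*

1. *$\psi^+\equiv\psi^-+\Theta\pmod{2\pi}$, for a continuous real function $\Theta$ on $\Sigma^-$.*
2. *If $y^-\le-\sqrt c$ then $\Theta=o(1)$, and if $y^-\ge\sqrt c$ then $\Theta=2\pi+o(1)$. In both cases $r_1,r_2=a+o(1)$ throughout.*
3. *Throughout the encounter, $r_{13},r_{23}\ge b\min\{\frac12,|\sin\psi^-|,|\sin\psi^+|\}-o(1)$.*

*Proof.* The equations of motion give

$$\dot Z=-\frac{ic}{\bar\zeta}+O(|\zeta|+c),\qquad\dot q=O(c|\zeta|),$$
$$\dot m=c+(\Omega_1+\Omega_2)\Big(|Z|^2-\frac{|\zeta|^2}4\Big)+O(c|\zeta|).\tag{7}$$

The terms $O(c|\zeta|)$ come from vortex 3. They are $c$ times smooth functions that vanish at $z_1=z_2$. While $q=O(c)$, the energy equation reads

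$$\ln\big(1-|Z|^2-|\zeta|^2/4\big)+c\ln|\zeta|=\ln(1-a^2)+O(c).\tag{8}$$

In particular $|\zeta|\ge e^{-C/c}$, so there is no collision.

*Duration.* If $|Z|\le a/2$, then (8) forces $|\zeta|\le e^{-\gamma/c}$ for some $\gamma>0$. If $|Z|\ge a/2$, then $|\zeta|=|w|/|Z|=O(\sqrt c)$. So the boundary $|\zeta|=a/2$ is never reached, and (7) gives

$$\dot m\ge c/2+|Z|^2.$$

The time spent in $|Z|\ge a/2$ is therefore $O(\sqrt c)$. In $|Z|\le a/2$ we have $|m|\le e^{-\gamma/c}$, so the time spent there is at most $4e^{-\gamma/c}/c$.

Hence $q$ changes by $O(c^2)$, which justifies the assumption $q=O(c)$. The angle $\theta_3$ changes by $O(\sqrt c)$. On $\Sigma^\pm$ we have $|\zeta|\ge|w|\ge\sqrt c$, so (8) gives $|Z|=a+o(1)$. The stated values of $r_1,r_2,\phi$ follow.

*The dipole moves radially.* Let $r_0=\frac12\min(a,b)$. We claim that $\arg Z$ varies by $O(c)$ on any time interval where $|Z|\ge r_0/2$. On such an interval,

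$$\frac{d}{dt}\arg Z=\frac{cq}{|w|^2}+O(\sqrt c),\qquad\dot m\ge\frac{r_0^2}4,\qquad\Big|\frac{dq}{dm}\Big|\le Cc|w|.$$

Let $q_0$ be the value of $q$ at the point of the interval where $|m|$ is smallest. Gronwall's inequality gives $|q-q_0|\le Cc|m|(|q_0|+|m|)$. Thus $|q|\le2|q_0|+m^2$ and $|w|\ge(|q_0|+|m|)/2$. Consequently

$$\int\frac{|q|}{|w|^2}\,dm\le4\int_{-\sqrt c}^{\sqrt c}\frac{2|q_0|+m^2}{(|q_0|+|m|)^2}\,dm=O(1),$$

which proves the claim.

*Part 1.* Since $\zeta\ne0$, the total change $\Delta\arg\zeta$ is a continuous real function on $\Sigma^-$. On $\Sigma^\pm$ we have $\arg w=\pm\pi/2+o(1)$, $\arg\zeta=\arg w+\arg Z$ and $\theta_2=\arg Z+o(1)$. Hence $\psi^+-\psi^-$ has a unique real representative

$$\Theta=\pi-\Delta\arg\zeta+o(1),$$

and this representative is continuous.

*Part 2.* If $|y^-|\ge\sqrt c$, then $q$ keeps its sign and $|\zeta|\ge|q|\ge c^{3/2}/2$. By (8), $|Z|=a+o(1)$ throughout, so $\Delta\arg Z=o(1)$ by the claim. The point $w=-q+im$ moves upward and passes to the right of the origin if $q<0$, and to the left if $q>0$. Thus $\Delta\arg\zeta=\pi+o(1)$ in the first case and $-\pi+o(1)$ in the second.

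*Part 3.* By (7),

$$\frac d{dt}|Z|^2=\frac{2cm}{|\zeta|^2}+O(\sqrt c).$$

Up to an error $O(c)$, therefore, $|Z|^2$ decreases while $m<0$ and increases while $m>0$. Any instant with $|Z|\ge r_0$ is then joined to the entry or to the exit by an interval on which $|Z|\ge r_0/2$. At such an instant $\theta_3-\arg Z$ equals $\psi^-+o(1)$ or $\psi^++o(1)$, so $|z_3-Z|\ge b\min|\sin\psi^\pm|-o(1)$. At all other instants $|z_3-Z|\ge b/2-o(1)$. ∎

**Lemma 2 (flight).** *A solution starting on $\Sigma^+$ reaches $\Sigma^-$ after a time $\pi/\Omega_a+o(1)$. On the way the radii are $(a,a,b)+o(1)$, the angle $\phi$ increases from $o(1)$ to $2\pi-o(1)$, and both $\psi-\varpi\phi$ and $x$ vary by $o(1)$. The same estimates hold for the half flights starting at $\phi=\pi$ with such radii and bounded $x$.*

*Proof.* As long as $r_{12}\ge\sqrt c/4$, all interaction velocities are $O(\sqrt c)$. Over bounded times the radii then change by $o(1)$, and

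$$\dot\phi=2\Omega_a+o(1),\qquad\dot\psi=\Omega_a+\Omega_b+o(1).$$

The inequality $r_{12}\ge2\sqrt{r_1r_2}\,|\sin(\phi/2)|$ maintains $r_{12}\ge\sqrt c/4$ until the solution reaches $\Sigma^-$. Finally $\dot y=Q_\psi=u'(\psi)-u'(\psi-\phi)+o(1)$, so $\dot x=o(1)$ by (5). ∎

On $\Sigma^\pm$ the energy equation determines $R_1$ uniquely near $a^2/2$, so $(\psi,y)$ are coordinates there. In these coordinates a flight is the map

$$(\psi,y)\mapsto\big(\psi+\omega,\ y+\kappa u(\psi+\omega)-\kappa u(\psi)\big)+o(1).\tag{9}$$

### C. Dynamics away from head-on encounters

When the radii are near $(a,a,b)$, the function $Q$ is analytic and

$$r_{12}^2=D=A_1q^2+A_2\sin^2\frac\phi2,\qquad A_1=\frac4{(r_1+r_2)^2},\quad A_2=4r_1r_2.\tag{10}$$

At fixed $q$, the derivative $\partial_{R_1}\ln D$ is bounded. Hence $\dot\phi=\Omega_1+\Omega_2+O(c)>0$, however small $r_{12}$ is. We may solve $H=h$ for $R_1=\mathcal R(q,\psi,\phi)$ and use $\phi$ as time:

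$$\frac{dq}{d\phi}=-\frac{H_\psi}{H_{R_1}}=\mathcal R_\psi,\qquad\frac{d\psi}{d\phi}=\frac{H_q}{H_{R_1}}=-\mathcal R_q.\tag{11}$$

**Lemma 3 (invariant curves).** *Let $\nu$ be irrational, and let $J$ be a compact interval disjoint from $I$. For small $c$, the return map of (11) from $\phi=-\pi$ to $\phi=\pi$ has an invariant curve winding around $\{x\in J\}$.*

*Proof.* Consider the curves $\psi=\psi_0+\varpi(\phi+\pi)$, $y=x_0+\chi(\phi,\psi)$ with $x_0\in J$ and real $\phi\in[-\pi,\pi]$. We let $(\psi,y)$ range over a small fixed complex neighborhood of these curves.

Since $J\cap I=\emptyset$, we can arrange that $|\operatorname{Re}y|\ge2\gamma$ and $|\operatorname{Im}y|\le\gamma$ near $\phi=0$, for some $\gamma>0$. Then, for $R_1=a^2/2+o(1)$,

$$\operatorname{Re}D\ge C^{-1}(c^2+\phi^2).\tag{12}$$

Write $R_1=a^2/2+c\rho$ and $Q_0=u(\psi)-u(\psi-\phi)$. On a disc $|\rho|\le C|\ln c|$ the energy equation is a contraction for $\rho$. Its solution is analytic in $(\psi,y)$ and satisfies

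$$\rho=-\varpi y+\frac{\frac12\ln D_0+Q_0}{2\Omega_a}+O(c\ln^2c),\qquad D_0=\frac{c^2y^2}{a^2}+4a^2\sin^2\frac\phi2.\tag{13}$$

The function $\frac12\ln D_0$ tends to $\ln|2a\sin(\phi/2)|$ in $L^1(d\phi)$, uniformly in $y$. From (10),

$$\partial_{R_1}\ln D=\partial_{R_1}\ln A_2+O(c^2/|D|),\qquad\partial_q\ln D=\frac{2A_1q}D+\partial_q\ln A_2+O(c^2/|D|).$$

By (12), $\int c^2|D|^{-1}d\phi=O(c)$.

Let $\simeq$ denote equality up to a term whose supremum over the complex neighborhood has $\phi$-integral $o(c)$. Substituting these expansions in (11) gives

$$\frac{d\psi}{d\phi}\simeq\varpi+c\tau y+cF(\phi,\psi)-\frac c{2\Omega_a}\,\frac{cy}{a^2D_0},\qquad
\frac{dy}{d\phi}\simeq\frac{\partial_\psi Q_0}{2\Omega_a}+cE(\phi,\psi,y).\tag{14}$$

Here $E$ and $F$ do not depend on $c$, are analytic in $(\psi,y)$, and have at most a logarithmic singularity at $\phi=0$.

The constant $\tau$ is the derivative of $(\Omega_2+\Omega_3)/(\Omega_1+\Omega_2)$ in the direction $(dR_1,dR_2,dR_3)=(-\varpi,1-\varpi,1)$. Using $d\Omega_j=2\Omega_j^2dR_j$, we find

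$$\tau=\Omega_a\big[\varpi^2+(1-\varpi)^2+\nu^2\big]>0.$$

By (5), $dx/d\phi\simeq cE-\chi_\psi\,(d\psi/d\phi-\varpi)$. So both $dx/d\phi$ and $d\psi/d\phi-\varpi$ are $O(c)$ in $L^1$. The solution therefore stays within $O(c)$ of the unperturbed curve, and we may integrate (14) along that curve with error $o(c)$.

The substitution $\phi=cs$ shows that $cy/(a^2D_0)$ concentrates at $\phi=0$, with total mass

$$\int_{\mathbb R}\frac{y\,ds}{y^2+a^4s^2}=\frac\pi{a^2}\operatorname{sign}\operatorname{Re}y.$$

This is constant on the annulus. Hence, uniformly on a complex neighborhood of $\mathbb T\times J$,

$$\psi_1=\psi+\omega+c\big(2\pi\tau x+l(\psi)\big)+o(c),\qquad x_1=x+c\,l_2(\psi,x)+o(c),$$

with analytic $l$ and $l_2$. The map is one-to-one and exact symplectic for $q\,d\psi$, because (11) is Hamiltonian. It therefore has the intersection property, and Ortega's theorem applies. ∎

**Lemma 4 (slow stretching).** *Fix $\eta>0$. For small $c$, an admissible orbit has $\lambda\le C\sqrt c$ in each of the following cases:*

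1. *$r_{12},r_{23}\ge\eta$ at all times. Here $(h,L)$ is arbitrary.*
2. *$r_{12},r_{23}\ge\eta c$ at all times, with $(h,L)\in W$ and $a\ne b$.*

*Proof.* In case 1 the variational equations give

$$\dot v_j=iS_j\Omega_jv_j+2iS_j\Omega_j^2z_j\,dR_j(v)+O(c|v|),\qquad\frac d{dt}\,dR_j(v)=O(c|v|).$$

The first term preserves $|v_j|$. Thus $N=|v|+c^{-1/2}\sum_j|dR_j(v)|$ satisfies $\dot N\le C\sqrt c\,N$, which proves the bound.

In case 2, cut time into blocks of length $c^{-1/2}|\ln c|$. It suffices to show that $|v|$ grows by at most a factor $c^{-C}$ on each block. Fix a small $r_*>0$. If $r_{12},r_{23}\ge r_*$ on the block, the estimate for $N$ gives this.

Otherwise we may assume, using the mirror, that $r_{12}<r_*$ at some instant of the block. Then $|q|<r_*$ at that instant. Also $\sum f(R_j)=h+o(1)$ at all times, so the radii are near $(a,a,b)$. While this holds we have $\dot q=O(c)$, so it holds on the whole block, and (11) applies.

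By (10), each $R_1$-derivative of $\ln r_{12}$ costs a factor $O(1)$ and each $q$-derivative costs $O(1/r_{12})$. Since $r_{12}\ge\eta c$, the derivatives $H_q$, $H_{R_1R_1}$ and $H_{R_1q}$ are $O(1)$, and $H_{qq}=O(1+c/r_{12}^2)$. Every derivative involving $\psi$ is $O(c)$. Implicit differentiation yields

$$\mathcal R_{\psi\psi},\ \mathcal R_{\psi q}=O(c),\qquad\mathcal R_{qq}=O(1+c/r_{12}^2).$$

For a variation $(\xi_\psi,\xi_q)$ of (11), the norm $N'=|\xi_\psi|+c^{-1/2}|\xi_q|$ therefore obeys

$$\frac{dN'}{d\phi}\le C\sqrt c\,\big(1+c/r_{12}^2\big)N'.$$

Now $r_{12}\ge\max\{\eta c,\,C^{-1}|\sin(\phi/2)|\}$, so $\int c\,r_{12}^{-2}\,d\phi=O(1)$ over each revolution. Hence $N'$ grows by at most $c^{-C}$ on the block. The variations of $t$ and $\theta_2$ are integrals of linear forms in $(\xi_\psi,\xi_q)$ whose coefficients are bounded by a power of $1/c$. They obey a bound of the same kind, and so does $|v|$. ∎

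## IV. Results

### A. Dynamical behavior inside the window

Put

$$\lambda_*=\frac{\Omega_a}\pi\ln3=\frac{\ln3}\pi\,e^{-h}\sqrt{1-2L}.$$

**Theorem 1.** *Let $(h,L)\in W$ with $\nu$ irrational, and let $\varepsilon>0$.*

*(a) For all sufficiently small $\delta$, and then all sufficiently small $c$, the reduced flow has an ergodic invariant probability measure of entropy at least $\lambda_*-\varepsilon$, supported on a compact set of admissible orbits. Almost every orbit of this measure has $\lambda\ge\lambda_*-\varepsilon$ and passes within $\varepsilon$ of every point of the band, in the coordinates $(\phi,\psi,x)$.*

*(b) For every $\delta<|a-b|/4$ there is $C$ such that the following holds for all sufficiently small $c$. If an admissible orbit has $\lambda>C\sqrt c$, then this orbit or its mirror image satisfies $\operatorname{dist}(x,I)\le\varepsilon$ at all times when $r_{12}\ge\delta$.*

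*If $\nu$ is rational but not an integer, the entropy and exponent bounds of (a) hold with $\ln2$ in place of $\ln3$.*

The values of $(h,L)$ with rational $\nu$ form countably many curves. Those with integer $\nu$ form a locally finite family of curves in $W$.

#### 1. Chaotic configurations: proof of (a)

Fix $K\ge1$. For $1\le k\le K$ and $\sigma\in\{0,1\}$, introduce the symbol $s=(k,\sigma)$ and the angle

$$\psi_s=-k\omega/2+\sigma\pi.$$

Then $\psi_s+k\omega\equiv-\psi_s\pmod{2\pi}$. Define

$$Y_j(\psi)=\kappa\,[u(\psi+j\omega)-u(\psi)].$$

The function $u$ is even, with $u'>0$ on $(0,\pi)$, and $\omega/\pi$ is irrational. It follows that

$$Y_j(\psi_s)\ne0\ \ (0<j<k),\qquad Y_k(\psi_s)=0,\qquad Y_k'(\psi_s)=-2\kappa u'(\psi_s)\ne0.$$

The angles $\pm\psi_s$ are all distinct modulo $2\pi$, and none is a multiple of $\pi$. We can therefore choose $\alpha>0$, as small as we like, so that the arcs $U_s=[\psi_s-\alpha,\psi_s+\alpha]$ have the following properties:

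- the arcs $\pm U_s$ are pairwise disjoint and avoid $0$ and $\pi$;
- $Y_j$ has no zero on $U_s$ for $0<j<k$;
- $Y_k$ has opposite signs at the two ends of $U_s$.

Take $\delta$ smaller than $|a-b|/4$, $b/4$ and $\frac b2\min_s\min_{U_s}|\sin\psi|$. We work first with the regularized system.

Let $\mathcal N_s\subset\Sigma^+$ be the box $\{\psi\in U_s,\ |y|\le2\sqrt c\}$. Let $\Phi$ map $\mathcal N_s$ to $\Sigma^+$ through $k$ flights and $k$ encounters. By (9) and part 2 of Lemma 1, the first $k-1$ encounters have $|y|$ bounded below, and they change $(\psi,y)$ by $o(1)$ modulo $2\pi$. The last encounter therefore begins at

$$\psi^-=\psi+k\omega+o(1),\qquad y^-=Y_k(\psi)+o(1).\tag{15}$$

In particular $\Phi$ is defined and continuous on every box.

Say that a path *crosses* $\mathcal N_s$ if it lies in $\mathcal N_s$ and joins the sides $\psi=\psi_s\pm\alpha$. We claim that for any symbols $s,s'$, every path crossing $\mathcal N_s$ has a subpath whose image under $\Phi$ crosses $\mathcal N_{s'}$.

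By (15), $\psi^-$ stays within $o(1)$ of $-U_s$ along the path. At the two endpoints, $y^-$ has opposite signs and is bounded away from zero. So $\Theta=o(1)$ at one endpoint and $\Theta=2\pi+o(1)$ at the other. The continuous lift $\psi^+=\psi^-+\Theta$ thus runs between $o(1)$-neighborhoods of $-U_s$ and $2\pi-U_s$.

A lift of $U_{s'}$ lies strictly between these two arcs. Choose a subpath on which $\psi^+$ stays in this lift and joins its ends. On that subpath $\Theta$ is bounded away from $0$ and $2\pi$. Part 2 of Lemma 1 then forces $|y^-|<\sqrt c$, whence $|y^+|\le2\sqrt c$. This proves the claim.

Let $\Lambda$ be the compact set of points whose forward $\Phi$-orbit stays in the union of the boxes. Starting from the crossing path $y=0$ and taking nested subpaths, we see that every sequence of symbols is the itinerary of a point of $\Lambda$. So $\Phi|_\Lambda$ has the full shift on $2K$ symbols as a continuous factor.

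These are admissible orbits of the true system. During flights and intermediate encounters, $r_{13},r_{23}\ge|a-b|-o(1)>\delta$. During the remaining encounters the same lower bound $\delta$ follows from part 3 of Lemma 1 and the choice of $\delta$. Also, $\Phi$ is the first return map to the boxes, because the intermediate passages have $|y|$ bounded below.

Let $\beta>0$ solve $2\sum_{k=1}^K\beta^k=1$. Give the symbol $(k,\sigma)$ the probability $\beta^k$, and let $\bar k$ be the mean of $k$. This Bernoulli measure has entropy $\bar k\ln(1/\beta)$. As for any continuous factor of a compact system, it lifts to an ergodic $\Phi$-invariant measure on $\Lambda$ with at least the same entropy.

The mean return time is $\bar k(\pi/\Omega_a+o(1))$. By Section III.A, the suspended measure has entropy, and hence exponent, at least

$$\frac{\Omega_a}\pi\ln\frac1\beta-o(1).$$

Since $\beta\to1/3$ as $K\to\infty$, this exceeds $\lambda_*-\varepsilon$ for large $K$ and small $c$.

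Almost every orbit uses every symbol. During the symbol $(k,\sigma)$, the flights have

$$x=-\kappa u(\psi_s)+O(\alpha)+o(1),$$

while $(\phi,\psi)$ follows a line of slope $\varpi$ for $k$ revolutions, up to $o(1)$. Choose $K$ so large that every such line with $k\ge K/2$ is $\varepsilon/4$-dense in $\mathbb T^2$. Require also that the values $-\kappa u(\psi_s)$ with $K/2\le k\le K$ be $\varepsilon/4$-dense in $I$. Both conditions can be met because $\nu$ is irrational. Taking $\alpha$ small gives the density statement.

If $\nu$ is only assumed not to be an integer, take $K=1$. The conditions on the arcs then need only $\omega\notin\pi\mathbb Z$, and $\beta=1/2$. This proves the last sentence of the theorem. ∎

#### 2. Confinement: proof of (b)

Write $I=[x_-,x_+]$. Apply Lemma 3 to the intervals

$$[x_--\varepsilon/2,\ x_--\varepsilon/4]\qquad\text{and}\qquad[x_++\varepsilon/4,\ x_++\varepsilon/2].$$

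The two invariant curves bound a closed annulus $\mathcal A$ in the section $\phi=\pi$. It contains all points with $\operatorname{dist}(x,I)<\varepsilon/4$.

By Lemmas 1 and 2, a half flight, an encounter and a second half flight of the regularized system define a continuous one-to-one map of $\mathcal A$ into the cylinder $(\psi,x)$. On the boundary curves it is the map of Lemma 3. Its image is an embedded closed annulus with the same boundary, so it equals $\mathcal A$. Thus a regularized orbit that meets $\mathcal A$ returns to it in both time directions. By Lemma 2 it has $\operatorname{dist}(x,I)\le\varepsilon$ during all flights.

Now put $\eta=\varepsilon/8$, and let $C$ be the constant of case 2 of Lemma 4. An admissible orbit with $\lambda>C\sqrt c$ has $r_{12}<\eta c$ or $r_{23}<\eta c$ at some instant. Using the mirror, assume the former. Then $|w|<\eta c$, so the point lies in $\mathcal E$ and $|y|<\eta$.

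The regularized orbit through this point reaches $\Sigma^+$ with $|y|\le\eta+o(1)$. There $x=y-\kappa u(\psi)+o(1)$, which is within $\eta+o(1)$ of $I$. Half a flight later the orbit is in $\mathcal A$.

It remains to identify this orbit with the true one. As long as the two coincide, $r_{13}\ge\delta$. Also $r_{23}>\delta/2$, because $r_{23}\ge r_{13}-o(1)$ in encounters and $r_{23}\ge|a-b|-o(1)$ in flights. The regularization is therefore never felt, and the two orbits coincide for all time. Finally, instants with $r_{12}\ge\delta$ belong to flights. ∎

#### 3. Chaoticity percentages

Consider the Poincaré section $\phi=\pi$, restricted to configurations with all $r_{jk}\ge\delta$. We measure areas by projecting to the cylinder $(\psi,R_3)$. Up to the mirror and a half-turn of the section angle, this is the section of [8].

Let $P_B$ be the fraction of the section covered by the two bands. For fixed $\lambda_0>0$, let $P_C$ be the fraction of points whose orbits are admissible and have $\lambda\ge\lambda_0$.

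**Corollary.** *Let $(h,L)\in W$ with $\nu$ irrational. For small fixed $\delta$ we have $P_C\le P_B+o(c)$, and*

$$\lim_{\delta\to0}\lim_{c\to0}\frac{P_B}c=\Pi(h,L)=\frac{2\,(3\Omega_a+\Omega_b)}{|\Omega_a^2-\Omega_b^2|\,\big(1+L-\sqrt{L^2+e^{2h}}\big)}\,\ln\frac{a+b}{|a-b|}.\tag{16}$$

*Proof.* At $c=0$ the level is the decreasing curve

$$f(R_1)+f(R_3)+f(R_1+R_3-L)=h,\qquad R_1,R_3\ge0.$$

Along it $R_2>0$, since $R_1+R_3\le L$ would give $(1-2R_1)(1-2R_3)\ge1-2L>e^{2h}$. The variable $R_3$ runs from $0$ to its value at $R_1=0$, which is

$$R_{\max}=\tfrac12\big(1+L-\sqrt{L^2+e^{2h}}\big).$$

So the area of the section tends to $2\pi R_{\max}$ in the double limit.

In the first band $R_3=L+c(x+\chi)$, so its width at each $\psi$ is $c|I|$. For the mirror band, Eq. (13) with the labels 1 and 3 exchanged shows that the width in $R_3$ is $c\varpi|I|+o(c)$. This holds at all $\psi$ outside an arc of length $O(\delta)$, which the restriction $r_{23}\ge\delta$ removes. Hence

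$$\Pi=(1+\varpi)\,|I|/R_{\max},$$

which is (16) by (6).

Enlarging $I$ by $\varepsilon$ adds an area $O(\varepsilon c)$. Theorem 1(b) holds for every $\varepsilon>0$, so $P_C\le P_B+o(c)$. ∎

By Theorem 1(a), the bands cannot be replaced by any smaller closed region in the coordinates $(\phi,\psi,x)$ when $\lambda_0<\lambda_*$. They are the exact limiting shape of the set of admissible orbits with $\lambda\ge\lambda_0$, as $c\to0$ and then $\delta\to0$.

### B. Global dynamics in the $(h,L)$ plane

**Theorem 2.** *Suppose that $L<0$ or $L>\frac12(1-e^{2h})$. For every $\delta>0$ there is $C$ such that, for small $c$, all admissible orbits have $\lambda\le C\sqrt c$. In particular $P_C=0$ for small $c$.*

*Proof.* By case 1 of Lemma 4, it suffices to bound $r_{12}$ and $r_{23}$ from below uniformly in $c$. Suppose that $r_{12}\to0$ along a sequence of configurations with $r_{13}\ge\delta$ and $c\to0$. Then $R_3=L+q\to L$, so $L\ge0$. Moreover $h\le f(R_3)+c\ln(4/\delta)$, so $e^{2h}\le1-2L$. This contradicts the hypothesis. The mirror handles $r_{23}$. ∎

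Theorems 1 and 2 together identify the window. Apart from its boundary and the curves $\nu\in\mathbb N$, chaos at a rate bounded away from zero survives the limit $c\to0$ **exactly when $0<L<\frac12(1-e^{2h})$**.

The order $\sqrt c$ in Theorem 2 cannot be improved in general. Suppose the unperturbed level contains a resonant torus with $r_1=r_3=r>0$ and $0<r_2\ne r$. The average of the interaction over its closed orbits is $-c\ln|\sin\frac12(\theta_1-\theta_3)|$ plus a constant. Poincaré's theorem on resonant tori [19] then gives a hyperbolic periodic orbit near $\theta_1-\theta_3=\pi$, with exponent $(1+o(1))\sqrt c/(1-r^2)$.

The window reproduces both trends reported in [8]. Its left end does not depend on $h$, and its right end grows as $h$ decreases:

| $h$ | Window as $c\to0$ | Interval reported in [8] at $c=0.1$ |
|---|---|---|
| $-0.5$ | $0<L<0.32$ | about $-0.1$ to $0.4$ |
| $-1.1$ | $0<L<0.44$ | about $-0.1$ to $0.7$ |

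The numerical intervals are wider. This is to be expected, since at $c=0.1$ exponents of order $\sqrt c\approx0.3$ are themselves easily detected by the SALI.

## V. Conclusions - Future Directions

We have obtained the weak-coupling chaos diagram of the trapped tripole in closed form. Outside an explicit window, all admissible orbits have exponents $O(\sqrt c)$. Inside it, for almost every $(h,L)$, the entropy is asymptotically at least $\lambda_*$. The orbits whose exponents do not vanish with $c$ fill two bands densely in the limit, and the relative area of these bands is $c\,\Pi(h,L)$ to leading order.

The results have three limitations:

- They are asymptotic. We give no explicit threshold in $c$ and do not claim to cover $c=0.1$.
- The area law is exact for the bands, but it is only an upper bound for the measure of the chaotic orbits inside them. We have not proved that this measure is positive.
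- The theorems concern the particle model. In a head-on encounter the opposite vortices come so close that they may annihilate in a real condensate.

It would be interesting to know whether $\lambda_*$ is the exact limit of the entropy. The function $\Pi$ diverges on the curve $\nu=1$, where all three vortices share one circle, and a different scaling should be sought there. With a fourth vortex the invariant curves no longer confine the motion, so repeated dives of the dipole may produce large exchanges of angular momentum.
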